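# A short proof that type I blow-up follows the ODE, for general nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujishima, Ichiya and Ioku proved that a nonnegative type I solution of $u_t=\Delta u+f(u)$ behaves like the ODE solution near each interior blow-up point, for a large class of subcritical and critical nonlinearities. We give a short, self-contained proof. It uses an explicit quadratic barrier, a linear gradient estimate and a Liouville lemma for the limit equation. It also shows that their logarithmic rate hypothesis on $f$ can be dropped.

## 1. Introduction

Let $f\in C^1([0,\infty))$ be nonnegative, and assume that

$$
F(\xi):=\int_\xi^\infty\frac{d\eta}{f(\eta)}<\infty\quad(\xi>0),
\qquad
\lim_{\xi\to\infty}f'(\xi)F(\xi)=q\in[1,\infty). \tag{1}
$$

For $f(u)=u^p$ one has $q=p/(p-1)$, and for $f(u)=e^u$ one has $q=1$. A point $a$ is a *blow-up point* of $u$ at time $T$ if $u(x_j,t_j)\to\infty$ for some $(x_j,t_j)\to(a,T)$.

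**Theorem.** *Assume (1) and $4q\ge N+2$. Let $\Omega\subset\mathbb R^N$ be a domain, and let $u\ge0$ be a classical solution of $u_t=\Delta u+f(u)$ in $\Omega\times(0,T)$, with $T<\infty$. Let $a\in\Omega$ be a blow-up point. Suppose that, for some $M\ge1$, the type I bound*

$$
F(u(x,t))\ge (T-t)/M \tag{2}
$$

*holds for $(x,t)$ near $(a,T)$. Then*

$$
\lim_{t\uparrow T}\frac{T-t}{F\big(u(a+y\sqrt{T-t},t)\big)}=1
\quad\text{locally uniformly in } y\in\mathbb R^N .
$$

### Previous results

The power case goes back to Giga and Kohn [9, 10], and the exponential case to Liu [13]. Chabi [1] treated $u^p$ times a slowly varying factor that satisfies a rate condition. For radially nonincreasing solutions, exponential and faster nonlinearities were treated by Chabi [2, 3], who also obtained refined profiles, and by Ichiya [11].

The most general result without symmetry is Theorem 1.1 of Fujishima, Ichiya and Ioku [7]. It is the theorem above for type I solutions of the Dirichlet problem, under the additional hypothesis

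$$
f'(\xi)F(\xi)-q=O\big(|\log F(\xi)|^{-r}\big)\quad\text{as }\xi\to\infty,\quad\text{for some } r>\tfrac12. \tag{3}
$$

Their dimensional condition is the same as ours, since $4q\ge N+2$ means $N\le2$ when $q=1$. In [1, 3, 7], a rate of this kind is used to make the error in a perturbed energy inequality integrable in time.

### What is new

The theorem contains [7, Theorem 1.1] and removes (3). The main contribution is the proof, which replaces each of the three parts of the argument in [7].

| Step | In [7] | Here |
|---|---|---|
| Nondegeneracy | Decay of a localized weighted $L^2$ norm, using the gradient estimates | One explicit barrier, with no derivative estimate (Lemma 1) |
| Derivative bounds | Doubling of variables, a space-time comparison, and regularity for an equation with a quadratic gradient term | Duhamel's formula (Lemma 2) |
| Convergence | A perturbed energy on expanding balls, with boundary and error terms | The exact energy of the limit equation, at its extreme values on a compact set (Lemma 3) |

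Two choices make this possible. We rescale $u$ affinely, so the rescaled equation has no quadratic gradient term. We also pass to the limit before using any energy, so errors only have to tend to zero.

### Credit and tools

The similarity variables, the Gaussian energy and the Pohozaev identity come from [9], and from [13] for $q=1$. We reprove the identity for all $q$ at once. The use of $F(u)$ as an unknown follows [7, 8]. Normalization by the ODE solution appears in [1, 2, 6], and our affine version is the von Mises normalization of extreme value theory [5].

Duhamel's formula is a standard route to gradient bounds; see [1]. Criteria that exclude blow-up from smallness at a single time have been proved by integral methods; see [10, 15, 16]. Passing to the limit equation is the classical idea behind asymptotically autonomous systems [14]. The extremum argument is the usual Lyapunov function argument on a compact invariant set; compare [4].

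Apart from the maximum principle and the heat kernel, we use only the linear interior estimates [12], in the following form. Let $h$ be a bounded solution of $h_s-\Delta h+b\cdot\nabla h=k$ in a cylinder, with $b$ smooth. Then, on a smaller cylinder:

- the $C^{\alpha,\alpha/2}$ norm of $h$ is at most $C(\|h\|_\infty+\|k\|_\infty)$;
- the $C^{2+\alpha,1+\alpha/2}$ norm of $h$ is at most $C(\|h\|_\infty+\|k\|_{C^{\alpha,\alpha/2}})$.

Here $\alpha\in(0,1)$ is fixed, and $C$ depends only on $N$, $\alpha$, the cylinders and $\|b\|_{C^1}$.

## 2. The ODE solution

Take $a=0$ and put $\gamma=q-1\ge0$. Since $f\in C^1$ and $F<\infty$, we have $f>0$ on $(0,\infty)$. By the strong maximum principle, $u>0$ for $t$ near $T$. Fix $d>0$ and $t_0\in(0,T)$ such that $\overline{B_{3d}}\subset\Omega$ and both $u>0$ and (2) hold on $\overline{B_{3d}}\times[t_0,T)$. Set

$$
y=\frac{x}{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad z(y,s)=\log\frac{T-t}{F(u(x,t))}\le\log M .
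$$

We must show that $e^z\to1$ locally uniformly as $s\to\infty$.

Let $\psi(s)=F^{-1}(e^{-s})$ and $m(s)=f(\psi(s))$. Thus $\psi$ is the ODE solution that blows up at time $T$, written in the variable $s$. We have $u=\psi(s+z)$ and

$$
\psi'=e^{-s}m,\qquad \frac{m'}{m}=f'(\psi)F(\psi)\to q\quad(s\to\infty). \tag{4}
$$

Integrating (4) gives, as $s\to\infty$ and locally uniformly in $\zeta\in\mathbb R$,

$$
\frac{m(s+\zeta)}{m(s)}\to e^{q\zeta},
\qquad
\phi_s(\zeta):=\frac{\psi(s+\zeta)-\psi(s)}{\psi'(s)}\to\phi(\zeta):=\int_0^\zeta e^{\gamma\sigma}\,d\sigma . \tag{5}
$$

For large $s$, (4) also shows that $e^{-3s/4}m(s)$ is increasing and that $m(s)\le Ce^{(q+1)s}$, so that $\psi(s)\le Ce^{qs}$. In particular, $f$ is eventually increasing and unbounded, and therefore

$$
\max_{[0,\psi(s)]}f=m(s)\quad\text{for large } s. \tag{6}
$$

Since $u\le\psi(s+\log M)$, we obtain, after increasing $t_0$,

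$$
u\le C(T-t)^{-q},\qquad f(u)\le Cm(s)\qquad\text{on } \overline{B_{3d}}\times[t_0,T). \tag{7}
$$

## 3. Two estimates

**Lemma 1 (nondegeneracy).** *There are $K,R>0$ such that $\max_{|y|\le R}z(y,s)\ge-K$ for all large $s$.*

*Proof.* Put
$$
K=4M+N+2,\qquad \varrho=\sqrt{16q(K+2M)},\qquad R=\varrho+1.
$$
Suppose that $z(\cdot,s)<-K$ on $\overline{B_R}$ for some large $s$. With $\lambda=e^{-s/2}$, define

$$
U(x,t)=\log\frac{\lambda^2}{F(u(\lambda x,T+\lambda^2t))},\qquad |x|\le R,\quad -1\le t<0 .
$$

Then $U(\cdot,-1)<-K$, and $e^U\le M/|t|$ by (2). Direct differentiation gives

$$
U_t-\Delta U=e^U+\big(f'(u)F(u)-1\big)|\nabla U|^2 .
$$

Where $U\ge-K$ we have $u\ge\psi(s-K)$. So for large $s$, (1) gives

$$
U_t-\Delta U-q|\nabla U|^2\le e^U\quad\text{wherever } U\ge-K. \tag{8}
$$

Fix $b\in\mathbb R^N$ with $|b|\le1$. On $\overline{B_\varrho(b)}\times[-1,0)$ consider the barrier

$$
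Z=X-K+N\big(1-\sqrt{|t|}\big),\qquad X=\frac{|x-b|^2}{16q\sqrt{|t|}} .
$$

It satisfies $Z\ge-K$ and

$$
Z_t-\Delta Z-q|\nabla Z|^2
=\frac{X}{2|t|}-\frac{X}{4\sqrt{|t|}}+\frac{N}{\sqrt{|t|}}\Big(\frac12-\frac1{8q}\Big)
\ge\frac{X}{4|t|}+\frac14 . \tag{9}
$$

We have $U<Z$ at $t=-1$. The same holds on $|x-b|=\varrho$, because there
$$
Z\ge 2M/\sqrt{|t|}>\log(M/|t|).
$$

Suppose that $U$ touches $Z$, and consider a contact point at the first such time. It is an interior point, at which $U=Z\ge-K$, $\nabla U=\nabla Z$ and $U_t-\Delta U\ge Z_t-\Delta Z$. By (8) and (9),

$$
\frac{X}{4|t|}+\frac14\le e^U\le\frac{M}{|t|} .
$$

Hence $X\le4M$, and so $U=Z\le4M-K+N=-2$. This contradicts $e^U\ge1/4$.

Thus $U<Z$ throughout. In particular, $U(b,t)<0$ for all $|b|\le1$ and $t\in[-1,0)$. This says that $u<\psi(s)$ on $B_\lambda\times[T-\lambda^2,T)$, which is impossible because $0$ is a blow-up point. ∎

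**Lemma 2 (gradient bound).** *For $|x|\le d$ and $t_0<t<T$, we have $|\nabla u(x,t)|\le Ce^{-s/2}m(s)$.*

*Proof.* Take $\chi\in C_c^\infty(B_{3d})$ with $\chi=1$ on $B_{2d}$, and let $\Gamma_\theta$ be the heat kernel on $\mathbb R^N$. Duhamel's formula gives

$$
\chi u(t)=\Gamma_{t-t_0}*(\chi u(t_0))+\int_0^{t-t_0}\Gamma_\theta*\big[\chi f(u)+u\Delta\chi-2\operatorname{div}(u\nabla\chi)\big](t-\theta)\,d\theta .
$$

Take the gradient at a point with $|x|\le d$. The initial term contributes at most a constant.

The two terms containing derivatives of $\chi$ also contribute at most a constant. Indeed, they are supported at distance at least $d$ from $x$. At such distances $|\nabla\Gamma_\theta|+|D^2\Gamma_\theta|\le C\theta^q$, while $u(t-\theta)\le C\theta^{-q}$ by (7).

For the remaining term, write $\tau=T-t=e^{-s}$. By (7) and the monotonicity of $e^{-3s/4}m(s)$,
$$
f(u(t-\theta))\le Cm(s)\Big(\frac{\tau}{\tau+\theta}\Big)^{3/4}.
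$$
Since $\|\nabla\Gamma_\theta\|_{L^1}=C\theta^{-1/2}$, we conclude that

$$
|\nabla u(x,t)|\le C+Cm(s)\int_0^\infty\Big(\frac{\tau}{\tau+\theta}\Big)^{3/4}\frac{d\theta}{\sqrt\theta}
\le C+Ce^{-s/2}m(s).
$$

The first constant can be absorbed, because $e^{-s/2}m(s)$ is positive and increasing. ∎

## 4. The limit equation

Let $L=\Delta-\frac12y\cdot\nabla$. For $\xi\in\mathbb R$ define

$$
\Theta(\xi)=\begin{cases}(1+\gamma\xi)_+^{1/\gamma},&\gamma>0,\\ e^\xi,&\gamma=0,\end{cases}
\qquad
g(\xi)=\Theta(\xi)^q-1-\gamma\xi,\qquad G(\xi)=\int_0^\xi g .
$$

The function $\Theta$ is continuous and nondecreasing, and $\Theta(\phi(\zeta))=e^\zeta$. Moreover,

$$
g=(1+\gamma\xi)(\Theta-1),\qquad g'=q\Theta-\gamma,\qquad
(2\gamma+1)G=(1+\gamma\xi)g-\xi-\tfrac\gamma2\xi^2 . \tag{10}
$$

To check the third identity, note that both sides vanish at $0$, and differentiate using the first two.

**Lemma 3 (Liouville lemma).** *Let $4q\ge N+2$. Let $A,R>0$, and let $c\in\mathbb R$ satisfy $1+\gamma c>0$. Suppose that $W\in C^{2,1}(\mathbb R^N\times\mathbb R)$ satisfies*

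$$
W_s=LW+g(W),\qquad W\le A,\qquad|\nabla W|\le A,\qquad
\max_{|y|\le R}W(y,s)\ge c\ \text{ for all } s. \tag{11}
$$

*Then $W\equiv0$.*

*Proof.* Write $\langle h\rangle=\int_{\mathbb R^N}h\,e^{-|y|^2/4}dy$ and $P=N-|y|^2/2$. When the functions and derivatives involved have polynomial growth, integration by parts gives

$$
\langle h\,Lk\rangle=-\langle\nabla h\cdot\nabla k\rangle,\qquad
\langle y\cdot\nabla h\rangle=-\langle Ph\rangle,\qquad
\langle P(Lh+h)\rangle=0 . \tag{12}
$$

The third identity follows from the first, since $LP=-P$.

*Step 1: compactness.* Let $\mathcal S$ be the set of all solutions of (11) with the given $A,R,c$. It is invariant under translation in $s$. Its elements satisfy $|W|\le C(1+|y|)$, and $g$ is Lipschitz on $(-\infty,A]$ by (10). The interior estimates therefore show that $\mathcal S$ is compact in $C^{2,1}_{\rm loc}$.

Apply the same estimates on the parabolic cylinder of radius $(1+|y|)^{-1}$ centered at $(y,s)$. After scaling this cylinder to unit size, the drift is uniformly bounded in $C^1$. This gives
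$$
|W_s|+|D^2W|\le C(1+|y|)^3
$$
uniformly on $\mathcal S$. These bounds justify the uses of (12) and of dominated convergence below.

*Step 2: if $W\in\mathcal S$ and $W_s(\cdot,0)\equiv0$, then $W(\cdot,0)\equiv0$.* The function $V=W(\cdot,0)$ solves $LV=-g(V)$. By (12),

$$
\langle PG(V)\rangle=\langle(y\cdot\nabla V)\,LV\rangle
=-\big\langle|\nabla V|^2+\tfrac12y\cdot\nabla|\nabla V|^2\big\rangle
=\big\langle(\tfrac12P-1)|\nabla V|^2\big\rangle .
$$

For $h=V+\frac\gamma2V^2$, (10) gives $Lh+h=\gamma|\nabla V|^2-(2\gamma+1)G(V)$. Hence

$$
0=\langle P(Lh+h)\rangle
=\big\langle(2\gamma+1-\tfrac12P)|\nabla V|^2\big\rangle
=\Big\langle\Big(\frac{4q-N-2}{2}+\frac{|y|^2}{4}\Big)|\nabla V|^2\Big\rangle .
$$

So $V$ is a constant with $g(V)=0$. Since $V\ge c$, we have $1+\gamma V>0$. Then (10) gives $\Theta(V)=1$, that is, $V=0$.

*Step 3: the energy.* Put $E_W(s)=\langle\frac12|\nabla W|^2-G(W)\rangle$, evaluated at time $s$. For two time slices $W_1,W_2$ of $W$, (12) gives
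$$
\big\langle|\nabla W_2|^2-|\nabla W_1|^2\big\rangle=-\big\langle(W_2-W_1)\,L(W_1+W_2)\big\rangle .
$$
Taking difference quotients, we obtain $E_W'(s)=-\langle W_s^2\rangle$.

By Step 1, the map $W\mapsto E_W(0)$ is continuous on the compact set $\mathcal S$. Let $W$ be any maximizer or minimizer. By translation invariance, $E_W$ has an extremum at $s=0$, so $W_s(\cdot,0)\equiv0$. Step 2 gives $W(\cdot,0)\equiv0$, and hence $E_W(0)=0$.

Thus the maximum and the minimum are both $0$. Every $W\in\mathcal S$ is therefore a maximizer, and so vanishes at $s=0$. By translation invariance, it vanishes identically. ∎

## 5. Proof of the theorem

Define the affine rescaling

$$
w(y,s)=\frac{u(e^{-s/2}y,\,T-e^{-s})-\psi(s)}{\psi'(s)}=\phi_s\big(z(y,s)\big),\qquad |y|\le de^{s/2}.
$$

The function $\phi_s$ is increasing. So (2), Lemma 2 and Lemma 1 give, for large $s$,

$$
w\le\phi_s(\log M),\qquad|\nabla w|\le C,\qquad\max_{|y|\le R}w(y,s)\ge\phi_s(-K). \tag{13}
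$$

With (5), these imply $|w|\le C(1+|y|)$. By (4),

$$
w_s-Lw=\frac{f(u)}{m(s)}-1-\Big(\frac{m'(s)}{m(s)}-1\Big)w . \tag{14}
$$

We claim that, uniformly in $y$ as $s\to\infty$,

$$
e^z-\Theta(w)\to0,\qquad\frac{f(u)}{m(s)}-\Theta(w)^q\to0 . \tag{15}
$$

Fix $k>0$. Where $-k\le z\le\log M$, both limits follow from (5), since $f(u)=m(s+z)$ and $\Theta(\phi(z))=e^z$. Where $z<-k$, we have $w\le\phi_s(-k)$, and $f(u)\le m(s-k)$ by (6). By (5), each of the four terms in (15) then lies between $0$ and $e^{-k}+o(1)$. Since $k$ is arbitrary, (15) follows.

Combining (4), (14) and (15), we get

$$
w_s=Lw+g(w)+o(1)\quad\text{as } s\to\infty,\text{ locally uniformly in } y .
$$

Now let $s_j\to\infty$. By the interior Hölder estimate, a subsequence of $w(y,s_j+s)$ converges locally uniformly on $\mathbb R^N\times\mathbb R$. The limit $W$ is locally Hölder continuous and solves $W_s=LW+g(W)$ in distributions, hence classically.

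By (13), $W$ satisfies (11) with some $A$ and with $c=\phi(-K)$. Here $1+\gamma c=e^{-\gamma K}>0$, so Lemma 3 gives $W\equiv0$.

As the sequence was arbitrary, $w(\cdot,s)\to0$ locally uniformly. By (15), $e^{z(\cdot,s)}\to\Theta(0)=1$ locally uniformly, which is the assertion. ∎

## 6. Two remarks

**Hypothesis (1) is strictly weaker than (3).** Let $\varepsilon\ge0$ be any continuous function on $[0,\infty)$ that tends to $0$. Solve
$$
\psi''=(\gamma+\varepsilon)\psi',\qquad \psi(0)=0,\quad\psi'(0)=1,
$$
and define $f$ by $f(\psi(s))=e^s\psi'(s)$. Then $f\in C^1([0,\infty))$ is positive, $F(\psi(s))=e^{-s}$, and $f'F=q+\varepsilon(|\log F|)$. So the convergence in (1) can be arbitrarily slow.

**Pointwise nondegeneracy in every dimension.** The condition $4q\ge N+2$ was used only in Lemma 3. Without it, the argument still gives
$$
\liminf_{t\uparrow T}\frac{T-t}{F(u(a,t))}>0,
$$
which is [7, Theorem 3.1]. Indeed, if this failed, (15) would yield a limit $W$ satisfying (11) with $\Theta(W(0,0))=0$. This is impossible if $\gamma=0$.

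If $\gamma>0$, then $w\ge-\psi/\psi'$, and $\psi/\psi'\to1/\gamma$ by l'Hôpital's rule. So $Y=1+\gamma W$ is nonnegative, vanishes at $(0,0)$, and satisfies
$$
Y_s-LY+\gamma Y=\gamma\Theta(W)^q\ge0.
$$
The strong maximum principle gives $Y\equiv0$ for $s\le0$. This contradicts the last condition in (11).

## References

1. L. D. Chabi, *Asymptotic blow-up behavior for the semilinear heat equation with non scale invariant nonlinearity*, arXiv:2409.12660.
2. L. D. Chabi, *Refined blow-up behavior for reaction-diffusion equations with non scale invariant exponential nonlinearities*, arXiv:2502.06426.
3. L. D. Chabi, *Refined blow-up behavior for semilinear heat equations with arbitrarily fast growing nonlinearities*, arXiv:2610.20013.
4. C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.
5. L. de Haan and A. Ferreira, *Extreme Value Theory: An Introduction*, Springer, 2006.
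6. G. K. Duong, V. T. Nguyen and H. Zaag, *Construction of a stable blowup solution with a prescribed behavior for a non-scaling invariant semilinear heat equation*, arXiv:1704.08580.
7. Y. Fujishima, R. Ichiya and N. Ioku, *Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities*, arXiv:2610.19332.
8. Y. Fujishima and N. Ioku, *Existence and nonexistence of solutions for the heat equation with a superlinear source term*, J. Math. Pures Appl. 118 (2018), 128–158.
9. Y. Giga and R. V. Kohn, *Asymptotically self-similar blow-up of semilinear heat equations*, Comm. Pure Appl. Math. 38 (1985), 297–319.
10. Y. Giga and R. V. Kohn, *Nondegeneracy of blowup for semilinear heat equations*, Comm. Pure Appl. Math. 42 (1989), 845–884.
11. R. Ichiya, *Asymptotic blow-up behavior for the semilinear heat equation with super-exponential nonlinearities*, arXiv:2510.15402.
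12. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968, Chapters III and IV.
13. W. Liu, *The blow-up rate of solutions of semilinear heat equations*, J. Differential Equations 77 (1989), 104–122.
14. L. Markus, *Asymptotically autonomous differential systems*, in Contributions to the Theory of Nonlinear Oscillations III, Ann. of Math. Stud. 36 (1956), 17–29.
15. N. Mizoguchi and Ph. Souplet, *Optimal condition for blow-up of the critical $L^q$ norm for the semilinear heat equation*, arXiv:1812.11352.
16. Ph. Souplet and S. Tayachi, *Single-point blow-up for parabolic systems with exponential nonlinearities and unequal diffusivities*, arXiv:1510.02505.
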